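\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Li}{\mathcal{L}^{-1}}
\newcommand{\Lt}{\mathcal{L}_\tau^{-1}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{Regularity and error estimates for subdiffusion with a space-time
dependent variable order and non-smooth initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the subdiffusion equation whose order
$\alpha(x,t)\in[a,b]\subset(0,1)$ is smooth in time but only measurable in
space. We first prove existence, uniqueness and regularity for initial data in
$L^p$, $p=2,\infty$. We then show that the corrected convolution quadrature
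generated by the $k$-step backward difference formula has error
$O(\tau^kt_n^{-k-(b-a)/p})$ in $L^p$. This holds for all $k\le6$ if $p=2$. If
$p=\infty$, it holds when $b(\pi-\vartheta_k)<\pi/2$, where $\vartheta_k$ is the
stability angle of the formula. Linear finite elements converge at the optimal
rates in $L^2$ and $H^1$. Nothing is assumed about the solution, and $b-a$ need
not be small. Finally, two counterexamples show that the solution can really
grow like $t^{-(b-a)/2}$ in $L^2$ as $t\to0$, and that maximum-norm stability
can fail whenever $b(\pi-\vartheta_k)>\pi/2$.
\end{abstract}

\section{Introduction}

The subdiffusion equation describes particles whose waiting times follow a
power law. In a heterogeneous medium the exponent of this law depends on the
position \cite{CGS}, and in an evolving medium it also depends on time. The
resulting variable-order equations are widely used in models of viscoelasticity
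and anomalous transport \cite{Coimbra,SCC,Review}.

We study the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\partial_t^{\alpha(x,t)}(u-u_0)=\Delta u, &&(x,t)\in\Omega\times(0,T],\\
&u=0, &&(x,t)\in\partial\Omega\times(0,T],
\end{aligned}\right.
\end{equation}
where $\Omega\subset\mathbb R^d$ is a bounded domain and $u_0$ is the initial
value. For a function $\beta=\beta(x)$ we put
\[
\mu_\beta(t)=\frac{t^{-\beta}}{\Gamma(1-\beta)},\qquad
\partial_t^\beta v=\frac{d}{dt}(\mu_\beta*v),
\]
where $*$ is convolution on $(0,t)$. In \eqref{eq} the order
$\beta=\alpha(\cdot,t)$ is inserted after the differentiation. If $u$ is
absolutely continuous in time and $u(0)=u_0$, the left side of \eqref{eq} is
therefore the usual variable-order Caputo derivative
\begin{equation}\label{caputo}
\frac1{\Gamma(1-\alpha(x,t))}\int_0^t(t-s)^{-\alpha(x,t)}\partial_su(x,s)\,ds .
\end{equation}
We assume, for an integer $M\ge4$, that
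\begin{equation}\label{ass}
0<a\le\alpha(x,t)\le b<1,\qquad \alpha\in C^M([0,T];L^\infty(\Omega)).
\end{equation}
In particular, every measurable $\alpha=\alpha(x)$ with values in $[a,b]$ is
allowed.

For a constant order, error estimates in terms of the data alone are well
understood \cite{JLZ16,JLZ17}, also for time-dependent diffusion coefficients
\cite{JLZ20}. Much less is known for variable orders. For $\alpha=\alpha(x)$,
Ref.~\cite{KSY} constructs weak solutions from $L^2$ resolvent bounds,
Ref.~\cite{VB} uses Rothe's method, and Refs.~\cite{ST,Kol} develop the
probabilistic theory. For orders depending on time, Refs.~\cite{WZ,ZW} treat
equations with an additional leading term $\partial_tu$, and Ref.~\cite{KSSV}
treats piecewise constant orders. The recent analyses \cite{Zheng,QLLZ,YZ}
concern orders that depend on time alone and enter through a convolution kernel.
Schemes for general $\alpha(x,t)$ have long been in use \cite{CLAT,Shen}, but
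their convergence proofs assume a smooth solution. To our knowledge, neither a
regularity theory for \eqref{eq} under \eqref{ass} nor an error estimate for
non-smooth data has been available, and the latter is missing even for
$\alpha=\alpha(x)$.

Our starting point is the work of Sun, Nie and Deng \cite{SND} on the backward
fractional Feynman-Kac equation, which builds on \cite{DLQW}. There the Laplace
symbol $(z+\rho U(x))^\alpha$ is a multiplication operator that commutes with
neither $\Delta$ nor the finite element projection. They estimate the resolvent
using only the sector in which the symbol lies, and they multiply the data by
the space-dependent weights before projecting. We apply both ideas to the symbol
$z^{\alpha(x,t)}$. Two new difficulties appear. The modulus of this symbol
ranges from $|z|^a$ to $|z|^b$, whereas in \cite{SND} it is comparable to one
power of $|z|$. Also, the equation is no longer a convolution in time. Our
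results are the following.
\begin{itemize}
\item We bound the resolvent in a norm that depends on $z$ (Lemma~\ref{res}).
Products of resolvents are bounded in the same norm, so the oscillation of the
order is paid for only once.
\item We prove that \eqref{eq} has a unique solution and that
$\|\partial_t^nu(t)\|_{L^p}\le Ct^{-n-(b-a)/p}\|u_0\|_{L^p}$ for $p=2,\infty$
(Theorem~\ref{reg}).
\item We prove convergence of order $k$ for the corrected $k$-step backward
difference (BDF) scheme (Theorem~\ref{time}). In the maximum norm the bound is
$C(\tau/t_n)^k\|u_0\|_{L^\infty}$, exactly as for a constant order.
\item We obtain the optimal finite element rates in $L^2$ and $H^1$ for
$u_0\in L^2$, with no continuity of $\alpha$ in $x$ (Theorem~\ref{full}).
\item We show that the exponent $(b-a)/2$ in the regularity estimate is sharp,
and that the angle condition for the maximum norm is sharp up to its endpoint
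(Theorems~\ref{ex1} and~\ref{ex2}). Neither phenomenon occurs for a constant
order.
\end{itemize}
The time dependence is handled by Levi's parametrix method (see
\cite[Ch.~5]{Pazy}) and by a symbol expansion of the kind used in
pseudodifferential calculus. Freezing of coefficients was used for subdiffusion
of constant order in \cite{JLZ20}.

Section 2 contains the resolvent and regularity estimates. Sections 3 and 4
treat the discretizations in time and in space. Section 5 gives the
counterexamples, and Section 6 lists what remains open.

\section{Preliminaries}

Let $A=-\Delta$ with domain $D(A)=\{v\in H_0^1(\Omega):\Delta v\in
L^2(\Omega)\}$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\Omega)$ and for
the operator norm on it. Throughout,
\[
p\in\{2,\infty\},\quad \lambda=\frac{b-a}{p},\quad \alpha(t)=\alpha(\cdot,t),
\quad\alpha_0=\alpha(0),\quad
\mathcal Pv(t)=\partial_t^{\alpha(t)}v(t)+Av(t).
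\]
We fix $\epsilon>0$ with $\epsilon<a$, $b+\epsilon<1$ and
$b+\lambda+M\epsilon\le3/2$. Constants $C$ may depend on $a,b,T,\Omega,M,k$ and
the norm of $\alpha$ in \eqref{ass}, but not on $t$, $z$, $u_0$, the time step
or the mesh size.

A \emph{solution} of \eqref{eq} is a function
$u\in C^1((0,T];L^2)\cap C((0,T];D(A))$ with $Au\in L^1(0,T;L^2)$ that satisfies
the equation for all $t\in(0,T]$ and the initial condition
\begin{equation}\label{ic}
\big(\mu_{\alpha(t)}*(u-u_0)\big)(t)\to0\quad\text{in }L^2\text{ as }t\to0 .
\end{equation}

Let $\Sigma_\psi=\{z\ne0:|\arg z|\le\psi\}$. We fix angles
$\pi/2<\theta<\theta_0<\psi<\pi$ such that $\sin\theta\ge3/4$ and
\begin{equation}\label{angle}
b\psi<\pi/2\quad\text{if }p=\infty .
\end{equation}
This is possible because $b<1$. For $\kappa\ge1$, let $\Gamma_{\theta,\kappa}$
be the boundary of $\{z\in\Sigma_\theta:|z|\ge\kappa\}$, traversed upwards, and
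put
\[
\Li s(t)=\frac1{2\pi\ii}\int_{\Gamma_{\theta,\kappa}}e^{zt}s(z)\,dz .
\]
Suppose that $s$ is analytic and $\|s(z)\|\le|z|^{\gamma-1}$ for
$z\in\Sigma_\theta$, $|z|\ge1$, where $\gamma\in\mathbb R$. The choice
$\kappa=1+1/t$ gives
\begin{equation}\label{inv}
\|\partial_t^n\Li s(t)\|\le Ct^{-\gamma-n},\qquad 0<t\le T .
\end{equation}
We have $t\Li s=\Li(-\partial_zs)$. If $\gamma<1$, we also have
$\mu_\beta*\Li s=\Li(z^{\beta-1}s)$ and $\partial_t^\beta\Li s=\Li(z^\beta s)$.

For a measurable $\beta:\Omega\to[a,b]$ define
\[
G_\beta(z)=(z^\beta+A)^{-1},\qquad H_\beta(z)=G_\beta(z)z^\beta,\qquad
\|v\|_{p,z}=\big\||z|^{\beta/p}v\big\|_p .
\]
Thus $\|v\|_{\infty,z}=\|v\|_\infty$.

\begin{lemma}\label{res}
The operators $G_\beta(z)$ and $H_\beta(z)$ exist and are analytic for
$z\in\Sigma_\psi$, and the following bounds hold uniformly in $\beta$.
\begin{enumerate}
\item[(1)] $\|H_\beta(z)g\|_{p,z}\le C\|g\|_{p,z}$ and
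$\|\nabla H_\beta(z)g\|_2\le C\|g\|_{2,z}$.
\item[(2)] If $|z|$ is bounded below by a positive constant, then for $n\le M$
\[
\|G_\beta(z)\|_p\le C|z|^{-a},\qquad
\|\nabla G_\beta(z)\|_2\le C|z|^{-a/2},\qquad
\|\partial_s^nG_{\alpha(s)}(z)\|_p\le C|z|^{\epsilon-a}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B_z(v,w)=\int_\Omega(z^\beta vw+\nabla v\cdot\nabla w)\,dx$ and
$\|v\|_{*}^2=\|v\|_{2,z}^2+\|\nabla v\|_2^2$. The arguments of $1$ and of all
the numbers $z^{\beta(x)}$ lie between $0$ and $\arg z$. Hence
\begin{equation}\label{coer}
\Rea\big(e^{-\ii\arg z/2}B_z(v,\bar v)\big)\ge\cos(\psi/2)\|v\|_{*}^2 .
\end{equation}
By the Lax-Milgram theorem, $w=H_\beta(z)g$ exists and
$\|w\|_*\le C\|g\|_{2,z}$. This proves (1) for $p=2$.

For $p=\infty$, condition \eqref{angle} gives $\Rea z^\beta\ge c|z|^\beta$ with
$c=\cos(b\psi)>0$. Let $g\neq 0$ and $K=\|g\|_\infty/c$. We use the standard
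truncation $\varphi=(1-K/|w|)_+w\in H_0^1$ (cf.\ \cite[Ch.~2]{Ouh}). On
$\{|w|>K\}$,
\[
\Rea(\nabla w\cdot\nabla\bar\varphi)
=\Big(1-\frac K{|w|}\Big)|\nabla w|^2+\frac K{|w|}\big|\nabla|w|\big|^2\ge0 .
\]
The real part of $B_z(w,\bar\varphi)=\int z^\beta g\bar\varphi$ therefore gives
$\int|z|^\beta(c|w|-|g|)(|w|-K)_+\le0$. Thus $|w|\le K$. Analyticity follows
from the resolvent identity.

The first two bounds in (2) follow from $G_\beta=H_\beta z^{-\beta}$ and
\[
\|z^{-\beta}g\|_{p,z}\le C|z|^{a/p-a}\|g\|_p,\qquad
\|v\|_p\le C|z|^{-a/p}\|v\|_{p,z}.
\]
Finally,
$\partial_sH_{\alpha(s)}=H_{\alpha(s)}\alpha'(s)\log z\,(I-H_{\alpha(s)})$. So
$\partial_s^nG_{\alpha(s)}\,z^{\alpha(s)}$ is a sum of products of
$H_{\alpha(s)}$, bounded multipliers and at most $n$ factors $\log z$. By (1),
its norm with respect to $\|\cdot\|_{p,z}$ is at most $C|z|^\epsilon$. The last
bound follows in the same way as the first.
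\end{proof}

Next we solve the equation for a source that is flat at $t=0$. Let $C_0^m(L^p)$
be the space of functions in $C^m([0,T];L^p)$ whose derivatives of order at most
$m$ vanish at $t=0$.

\begin{lemma}\label{flat}
Let $2\le m\le M-1$ and $F\in C_0^m(L^p)$. There is $r\in C_0^m(L^p)$ with
$Ar\in C_0^{m-1}(L^p)$, $\mathcal Pr=F$ and
\[
\|r\|_{C^m(L^p)}+\|Ar\|_{C^{m-1}(L^p)}\le C\|F\|_{C^m(L^p)} .
\]
\end{lemma}

\begin{proof}
Define the kernels
\[
E(\sigma;s)=\Li[G_{\alpha(s)}](\sigma),\qquad
K(\sigma;s)=\frac1{2\pi\ii}\int_{\Gamma_{\theta,\kappa}}e^{z\sigma}
\big(z^{\alpha(s+\sigma)}-z^{\alpha(s)}\big)G_{\alpha(s)}(z)\,dz .
\]
For $n\le m$ we have
$|\partial_s^n(z^{\alpha(s+\sigma)}-z^{\alpha(s)})|\le
C\sigma|z|^b(1+\log|z|)^{n+1}$. Lemma~\ref{res}, applied with $\epsilon/2$, and
\eqref{inv} then give
\[
\|\partial_s^nE(\sigma;s)\|_p\le C\sigma^{a-\epsilon-1},\qquad
\|\partial_s^nK(\sigma;s)\|_p\le C\sigma^{a-b-\epsilon}.
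\]
Both exponents exceed $-1$. Differentiation under the integral sign shows that
\[
\mathcal Q\phi(t)=\int_0^tE(\sigma;t-\sigma)\phi(t-\sigma)\,d\sigma,\qquad
\mathcal K\phi(t)=\int_0^tK(\sigma;t-\sigma)\phi(t-\sigma)\,d\sigma
\]
are bounded operators on $C_0^m(L^p)$. For large $\gamma$, the operator
$\mathcal K$ has norm at most $1/2$ with respect to
$\max_{n\le m}\sup_te^{-\gamma t}\|\phi^{(n)}(t)\|_p$. In Appendix A we verify
that
\begin{equation}\label{levi}
\mathcal P\mathcal Q\phi=\phi+\mathcal K\phi .
\end{equation}
So we may take $r=\mathcal Q(I+\mathcal K)^{-1}F$. The assertions about $Ar$
follow from
$Ar(t)=F(t)-\int_0^t\mu_{\alpha(t)}(\sigma)r'(t-\sigma)\,d\sigma$.
\end{proof}

The singular part of the solution will be given by an expansion at $t=0$. From
now on $H=H_{\alpha_0}$, and $\|\cdot\|_{p,z}$ is formed with $\beta=\alpha_0$.
For $0\le\tau\le1$ let
\[
\mathcal D_\tau=\{z:|\arg z|<\theta_0,\ |z|>1/2,\ \tau|z|<3\pi/2\}.
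\]
We say that an analytic operator function $B$ on $\mathcal D_\tau$ has
\emph{degree} $\gamma$ if, for every $c>0$,
\[
\|B(z)g\|_{p,z}\le C_c|z|^\gamma\|g\|_{p,z}\qquad\text{whenever }
\operatorname{dist}(z,\partial\mathcal D_\tau)\ge c|z|,
\]
with $C_c$ independent of the discretization parameters. In this section
$\tau=0$. Degrees add under composition. Differentiation in $z$ lowers the
degree by one, by Cauchy's estimate on discs of radius $c|z|/2$, on which the
norms $\|\cdot\|_{p,z}$ are uniformly equivalent. The operator $H$ and all
bounded multipliers have degree $0$.

We say that $y(z)=B(z)u_0$ has degree $\gamma$ if $B$ does. In that case, for
$z\in\Sigma_\theta$ with $|z|\ge1$ and $\tau|z|\le4\pi/3$,
\begin{equation}\label{deg}
\|y\|_p\le C|z|^{\gamma+\lambda}\|u_0\|_p,\qquad
\|z^{\alpha_0}y\|_p\le C|z|^{\gamma+b}\|u_0\|_p,\qquad
\|\nabla Hy\|_2\le C|z|^{\gamma+b/2}\|u_0\|_2 ,
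\end{equation}
the last inequality being for $p=2$.

For $1\le l\le M$, Taylor's formula in $t$ gives
\begin{equation}\label{taylor}
z^{\alpha(t)}=\sum_{i<l}t^iq_i(z)+\rho_l(t,z),\qquad
\|\partial_t^n\rho_l(t,z)\|_\infty\le Ct^{l-n}|z|^{b+\epsilon}\quad(n\le M).
\end{equation}
Here $q_0=z^{\alpha_0}$ and $q_i=z^{\alpha_0}\ell_i$, where $\ell_i$ is a
polynomial in $\log z$ with coefficients in $L^\infty$. So $\ell_i$ has degree
$\epsilon$ in the above sense. Define
\begin{equation}\label{rec}
\begin{aligned}
y_0&=z^{-1}u_0, & w_0&=Hy_0-y_0,\\
y_j&=-z^{-\alpha_0}\sum_{i=1}^j(-\partial_z)^i(q_iw_{j-i}), & w_j&=Hy_j
\qquad(1\le j<M).
\end{aligned}
\end{equation}
Since $z^{-\alpha_0}\partial_zz^{\alpha_0}=\partial_z+\alpha_0/z$, induction
shows that $y_j$ and $w_j$ have degree
\[
\gamma_j=-1-j(1-\epsilon).
\]
The identity $AH=z^{\alpha_0}(I-H)$ gives
\begin{equation}\label{cancel}
AHy_j+\sum_{i=0}^j(-\partial_z)^i(q_iw_{j-i})=0,\qquad0\le j<M .
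\end{equation}

\begin{theorem}\label{reg}
Assume \eqref{ass} and let $u_0\in L^p$. Then \eqref{eq} has a unique solution,
and for $0<t\le T$ and $0\le n\le M-2$,
\[
\|\partial_t^nu(t)\|_p\le Ct^{-n-\lambda}\|u_0\|_p,\qquad
\|Au(t)\|_p\le Ct^{-b}\|u_0\|_p .
\]
Moreover,
\begin{equation}\label{exp}
u=\sum_{j<M}\Li(Hy_j)+r,\qquad
\|r\|_{C^{M-2}(L^p)}+\|Ar\|_{C^{M-3}(L^p)}\le C\|u_0\|_p,
\end{equation}
where $r\in C_0^{M-2}(L^p)$ solves $\mathcal Pr=F$ with $F$ given by \eqref{F}.
\end{theorem}

\begin{proof}
\emph{Existence.} Let $u^s=\sum_{j<M}\Li(Hy_j)$, so that
$u^s-u_0=\sum_{j<M}\Li w_j$. By \eqref{taylor},
\[
\partial_t^{\alpha(t)}\Li w_j(t)
=\sum_{i<M-j}\Li\big[(-\partial_z)^i(q_iw_j)\big](t)
+\Li\big[\rho_{M-j}(t,\cdot)w_j\big](t).
\]
Summing over $j$ and using \eqref{cancel}, we obtain
$\partial_t^{\alpha(t)}(u^s-u_0)+Au^s=-F$, where
\begin{equation}\label{F}
F(t)=-\sum_{j<M}\Li\big[\rho_{M-j}(t,\cdot)w_j\big](t).
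\end{equation}
By \eqref{inv}, \eqref{deg} and \eqref{taylor},
\[
\|F^{(n)}(t)\|_p\le C\sum_{j<M}t^{M-n-b-\lambda-(j+1)\epsilon}\|u_0\|_p
\le Ct^{M-n-3/2}\|u_0\|_p .
\]
Thus $F\in C_0^{M-2}(L^p)$. Lemma~\ref{flat} provides $r$, and $u=u^s+r$
satisfies the equation. The stated bounds follow from \eqref{inv}, \eqref{deg}
and $AH=z^{\alpha_0}(I-H)$. For \eqref{ic}, write
\[
(\mu_{\alpha(t)}*\Li w_j)(t)
=\Li\big[z^{-1}(q_0+\rho_1(t,\cdot))w_j\big](t).
\]
Its norm is $O(t^{1-b}+t^{2-b-\lambda-\epsilon})$ by \eqref{deg}. The
contribution of $r$ is $O(t^{1-b})$.

\emph{Uniqueness.} Let $v$ be the difference of two solutions. Fix
$t_*\in(0,T)$, and put $\beta=\alpha(t_*)$, $E=E(\cdot\,;t_*)$ and
\[
g_1(t)=\big((\mu_\beta-\mu_{\alpha(t)})*v\big)(t),\qquad
g_2(t)=\big(\partial_s\mu_{\alpha(s)}|_{s=t}*v\big)(t).
\]
The function $y(t)=\int_0^t(t-s)^{-b-\epsilon}\|v(s)\|_2\,ds$ is integrable on
$(0,T)$ and continuous on $(0,T]$. It satisfies
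\[
\|g_1(t)\|_2\le C|t-t_*|\,y(t),\qquad\|g_2(t)\|_2\le Cy(t).
\]
The equation says that $\frac d{dt}(\mu_{\alpha(t)}*v)(t)=g_2-Av$. Integrating
and using \eqref{ic}, we get
\[
\mu_\beta*v+1*Av=g_1+1*g_2 .
\]
Convolution with $E$ yields $1*v=E*g_1+1*E*g_2$, because
$G_\beta(z^{\beta-1}+z^{-1}A)=z^{-1}$ on $D(A)$. We take the right derivative at
$t_*$. This is justified by dominated convergence, since
$\|E^{(n)}(\sigma)\|_2\le C\sigma^{a-1-n}$ and $g_1(t)=O(|t-t_*|)$ near $t_*$.
We obtain
\[
\|v(t_*)\|_2\le C\int_0^{t_*}(t_*-t)^{a-1}y(t)\,dt
\le C\int_0^{t_*}(t_*-s)^{a-b-\epsilon}\|v(s)\|_2\,ds .
\]
Multiplying by $e^{-\gamma t_*}$ with $\gamma$ large and integrating in $t_*$
shows that $v=0$.
\end{proof}

\begin{remark}
If $u_0\in H_0^1$, then $B_z(zw_0,\varphi)=-\int\nabla u_0\cdot\nabla\varphi$
for all $\varphi\in H^1_0$. By \eqref{coer},
$\|w_0\|_2\le C|z|^{-1-a/2}\|\nabla u_0\|_2$. Hence \eqref{exp} shows that $u$
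is absolutely continuous in $L^2$ on $[0,T]$ with $u(0)=u_0$. The equation then
holds with the derivative \eqref{caputo}.
\end{remark}

\section{Temporal discretization and error analysis}

We now discretize \eqref{eq} by convolution quadrature \cite{Lubich}, with
weights that depend on $x$ and on the current time level. Let $\tau=T/N\le1$,
$t_n=n\tau$ and $1\le k\le6$.

\subsection{Corrected BDF scheme and stability estimate}

The generating polynomial of the $k$-step BDF method is
$\delta(\zeta)=\sum_{i=1}^k(1-\zeta)^i/i$. We use the following classical facts
\cite[Ch.~V]{HW}. The only zero of $\delta$ in $|\zeta|\le1$ is $\zeta=1$, and
$\delta(e^{-w})=w(1+O(w^k))$. Moreover,
$\sup_{|\zeta|<1}|\arg\delta(\zeta)|=\pi-\vartheta_k$, where
\[
\vartheta_1=\vartheta_2=90^\circ,\quad\vartheta_3\approx86.03^\circ,\quad
\vartheta_4\approx73.35^\circ,\quad\vartheta_5\approx51.84^\circ,\quad
\vartheta_6\approx17.84^\circ .
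\]
Throughout this section we assume that
\begin{equation}\label{cond}
p=2,\qquad\text{or}\qquad p=\infty\ \text{ and }\ b(\pi-\vartheta_k)<\pi/2 .
\end{equation}
We can then choose $\psi>\pi-\vartheta_k$ in \eqref{angle}.

Define weights and a discrete derivative by
\[
\Big(\frac{\delta(\zeta)}\tau\Big)^\beta=\sum_{i\ge0}\omega_i(\beta)\zeta^i,
\qquad\bar\partial^\beta V^n=\sum_{j=1}^n\omega_{n-j}(\beta)V^j .
\]
Following Jin, Li and Zhou \cite{JLZ17}, choose numbers $c_n$, with $c_n=1$ for
$n\ge k$, such that
\[
\sum_{n=1}^{k-1}(c_n-1)e^{-nw}=\frac1w-\frac1{e^w-1}+O(w^{k-1}).
\]
This is a Vandermonde system. For $k=2$ it gives $c_1=3/2$. The semi-discrete
scheme is to find $U^n\in D(A)$ with
\begin{equation}\label{semi}
\sum_{j=1}^n\omega_{n-j}(\alpha(t_n))\,(U^j-c_ju_0)+AU^n=0,\qquad n=1,\dots,N .
\end{equation}
Each step is uniquely solvable because $\omega_0>0$. We write
\[
\mathcal P_\tau V^n=\bar\partial^{\alpha(t_n)}V^n+AV^n,\qquad
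z_\tau=\frac{\delta(e^{-z\tau})}\tau,\qquad
\eta_\tau(z)=\tau\sum_{n\ge1}c_ne^{-zt_n}.
\]

\begin{lemma}\label{ztau}
If $\theta_0$ is close enough to $\pi/2$, then for $z\in\mathcal D_\tau$ we have
$z_\tau\in\Sigma_\psi$ and
\[
|\log z_\tau-\log z|+|z\eta_\tau(z)-1|\le C|z\tau|^k .
\]
In particular, $|z_\tau|$ is comparable to $|z|$.
\end{lemma}

\begin{proof}
The entire function $f(w)=\delta(e^{-w})/w$ has no zero on the half-disc
$\{\Rea w\ge0,\ |w|\le3\pi/2\}$. On a neighbourhood of it, $\log f$ is therefore
analytic and $\log f(w)=O(|w|^k)$. For $\Rea z\ge0$, the imaginary part of
$\log z+\log f(z\tau)=\log z_\tau$ is at most $\pi-\vartheta_k$ in modulus.
Rotating $z$ by at most $\theta_0-\pi/2$ changes it by at most
$C(\theta_0-\pi/2)$. This proves the claims about $z_\tau$. The function
$z\eta_\tau(z)-1$ is an analytic function of $w=z\tau$ in $|w|<2\pi$, and it is
$O(w^k)$ by the choice of the $c_n$.
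\end{proof}

If $s_\tau(z)=\tau\sum_{n\ge0}V^ne^{-zt_n}$, we write $V^n=\Lt s_\tau(n)$. Then
\[
t_n\Lt s_\tau=\Lt(-\partial_zs_\tau),\qquad
\bar\partial^\beta\Lt s_\tau=\Lt(z_\tau^\beta s_\tau)\quad\text{if }V^0=0 .
\]
All functions $s_\tau$ below are $2\pi\ii/\tau$-periodic and analytic in
$\{\Rea z>0\}\cup\mathcal D_\tau$. For $n\ge1$, Cauchy's formula and periodicity
give
\[
\Lt s_\tau(n)=\frac1{2\pi\ii}\int_{\Gamma^\tau}e^{zt_n}s_\tau(z)\,dz,\qquad
\Gamma^\tau=\{z\in\Gamma_{\theta,1+1/t_n}:|\Ima z|\le\pi/\tau\}.
\]
So \eqref{inv}, without derivatives, holds for $\Lt$ as well. If in addition
$\|s\|\le|z|^{\gamma-1}$ on $\Gamma_{\theta,1+1/t_n}$ and
$\|s-s_\tau\|\le|z\tau|^k|z|^{\gamma-1}$ on $\Gamma^\tau$, then
\begin{equation}\label{comp}
\|\Li s(t_n)-\Lt s_\tau(n)\|\le C\tau^kt_n^{-k-\gamma}.
\end{equation}
Here the part of the contour outside $\Gamma^\tau$ is estimated by using
$1\le|z\tau|^k$ there.

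\begin{lemma}\label{stab}
If $\mathcal P_\tau V^n=F^n$ for $1\le n\le N$, then
$\max_n\|V^n\|_p\le C\max_n\|F^n\|_p$. For $p=2$ the same bound holds for
$\nabla V^n$.
\end{lemma}

\begin{proof}
For $1\le j\le n$ put
\[
E^{nj}=\Lt\big[G_{\alpha(t_j)}(z_\tau)\big](n-j),\qquad
K^{nj}=\Lt\big[(z_\tau^{\alpha(t_n)}-z_\tau^{\alpha(t_j)})
G_{\alpha(t_j)}(z_\tau)\big](n-j).
\]
Then $K^{nn}=0$ and $\tau E^{nn}=G_{\alpha(t_n)}(\delta(0)/\tau)$.
Lemmas~\ref{res} and~\ref{ztau} give
\[
\|E^{nj}\|_p\le Ct_{n-j+1}^{a-1},\qquad
\|\nabla E^{nj}\|_2\le Ct_{n-j+1}^{a/2-1},\qquad
\|K^{nj}\|_p\le Ct_{n-j}^{a-b-\epsilon}\quad(j<n).
\]
Define $\phi^n$ recursively by $\phi^n+\tau\sum_{j<n}K^{nj}\phi^j=F^n$. Since
\[
(z_\tau^{\alpha(t_n)}+A)G_{\alpha(t_j)}(z_\tau)
=I+(z_\tau^{\alpha(t_n)}-z_\tau^{\alpha(t_j)})G_{\alpha(t_j)}(z_\tau),
\]
the solution is $V^n=\tau\sum_{j\le n}E^{nj}\phi^j$. Furthermore,
\[
\tau\sum_{i\ge1}e^{-\gamma t_i}t_i^{a-b-\epsilon}
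\le\int_0^\infty e^{-\gamma t}t^{a-b-\epsilon}\,dt\to0
\qquad\text{as }\gamma\to\infty .
\]
Using the norm $\max_ne^{-\gamma t_n}\|\phi^n\|_p$ with $\gamma$ large, we get
$\max_n\|\phi^n\|_p\le C\max_n\|F^n\|_p$. The bounds on $E^{nj}$ complete the
proof.
\end{proof}

\subsection{Error estimate}

The regular part of the solution is handled by the following consistency bound.

\begin{lemma}\label{cons}
Uniformly for measurable $\beta:\Omega\to[a,b]$,
\begin{align*}
\|\bar\partial^\beta v(t_n)\|_p&\le C\|v\|_{C^2(L^p)}
&&\text{for }v\in C_0^2(L^p),\\
\|\bar\partial^\beta v(t_n)-\partial_t^\beta v(t_n)\|_p
&\le C\tau^k\|v\|_{C^{k+2}(L^p)}&&\text{for }v\in C_0^{k+2}(L^p).
\end{align*}
\end{lemma}

\begin{proof}
Extend $v$ by zero to $t<0$, and beyond $T$ to a compactly supported function
with comparable norm. On $\Rea z=1$, its Laplace transform $\tilde v$ is
$O(|z|^{-2})$ in the first case and $O(|z|^{-k-2})$ in the second. The
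transforms of $\sum_i\omega_i(\beta)v(\cdot-t_i)$ and $\partial_t^\beta v$ are
$z_\tau^\beta\tilde v$ and $z^\beta\tilde v$. On this line,
\[
|z_\tau^\beta|\le C|z|^b,\qquad|z_\tau^\beta-z^\beta|\le C|z\tau|^k|z|^b .
\]
For $|z\tau|\le1$ this follows from Lemma~\ref{ztau}, and otherwise from
$|z_\tau|\le C/\tau$. Since $b<1$, the inversion integrals converge absolutely
and give the result.
\end{proof}

\begin{theorem}\label{time}
Assume \eqref{ass} with $M=k+4$, and assume \eqref{cond}. Let $u_0\in L^p$, and
let $u$ and $U^n$ solve \eqref{eq} and \eqref{semi}. Then
\[
\|u(t_n)-U^n\|_p\le C\tau^kt_n^{-k-\lambda}\|u_0\|_p,\qquad1\le n\le N .
\]
\end{theorem}

\begin{proof}
Define the discrete counterparts of \eqref{rec} by
\begin{equation}\label{recd}
\begin{aligned}
Y_0&=\eta_\tau u_0, & W_0&=H(z_\tau)Y_0-Y_0,\\
Y_j&=-z_\tau^{-\alpha_0}\sum_{i=1}^j(-\partial_z)^i\big(q_i(z_\tau)W_{j-i}\big),
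& W_j&=H(z_\tau)Y_j\qquad(1\le j<M).
\end{aligned}
\end{equation}
These are analytic functions of $\zeta=e^{-z\tau}$ in the unit disc, and they
vanish at $\zeta=0$. The computation that led to \eqref{F} applies with $\Lt$ in
place of $\Li$. It gives
\begin{equation}\label{expd}
U^n=\sum_{j<M}\Lt\big[H(z_\tau)Y_j\big](n)+R^n,\qquad
\mathcal P_\tau R^n=F^n:=-\sum_{j<M}\Lt\big[\rho_{M-j}(t_n,z_\tau)W_j\big](n).
\end{equation}

We compare \eqref{rec} and \eqref{recd} on $\mathcal D_\tau$. In \eqref{recd}
the building blocks
\[
z^{-1},\qquad H(z),\qquad\ell_i(z),\qquad\alpha_0/z,
\]
of degrees $-1,0,\epsilon,-1$, are replaced by $\eta_\tau$, $H(z_\tau)$,
$\ell_i(z_\tau)$ and $\alpha_0\partial_z\log z_\tau$. By Lemma~\ref{ztau}, each
new block has the same degree as the old one. Their difference is $\tau^k$ times
a function whose degree is larger by $k$. For $H$ this follows from the
resolvent identity
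\begin{equation}\label{Hdiff}
H(z_\tau)-H(z)=H(z)\big(z^{-\alpha_0}z_\tau^{\alpha_0}-1\big)
\big(I-H(z_\tau)\big).
\end{equation}
By induction, $Y_j$ and $W_j$ have degree $\gamma_j$, while
$\tau^{-k}(Y_j-y_j)$ and $\tau^{-k}(W_j-w_j)$ have degree $\gamma_j+k$. By
\eqref{Hdiff},
\[
H(z_\tau)Y_j-H(z)y_j=\tau^kH(z)e_j,
\]
where $e_j$ has degree $k-1$. Hence \eqref{deg} and \eqref{comp} show that
$D_j^n=\Li(Hy_j)(t_n)-\Lt[H(z_\tau)Y_j](n)$ satisfies
\begin{equation}\label{sing}
\|D_j^n\|_p\le C\tau^kt_n^{-k-\lambda}\|u_0\|_p,\qquad
\|\nabla D_j^n\|_2\le C\tau^kt_n^{-k-b/2}\|u_0\|_2 .
\end{equation}

Each derivative $\partial_t^lz^{\alpha(t)}$ is $z^{\alpha(t)}$ times a
polynomial in $\log z$. The integral form of the Taylor remainder and
Lemma~\ref{ztau} therefore give
\[
\|\rho_l(t,z_\tau)-\rho_l(t,z)\|_\infty\le Ct^l|z\tau|^k|z|^{b+\epsilon}.
\]
Applying \eqref{comp} to each term of \eqref{F}, we find
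\begin{equation}\label{Fdiff}
\|F(t_n)-F^n\|_p\le C\tau^kt_n^{M-k-3/2}\|u_0\|_p\le C\tau^k\|u_0\|_p .
\end{equation}
Finally,
\[
\mathcal P_\tau\big(r(t_n)-R^n\big)
=\big(\bar\partial^{\alpha(t_n)}-\partial_t^{\alpha(t_n)}\big)r(t_n)
+F(t_n)-F^n .
\]
Since $r\in C_0^{k+2}(L^p)$, Lemmas~\ref{stab} and~\ref{cons} yield
$\|r(t_n)-R^n\|_p\le C\tau^k\|u_0\|_p$. Together with \eqref{exp}, \eqref{expd}
and \eqref{sing}, this proves the theorem.
\end{proof}

\begin{remark}
For $k=1,2$, condition \eqref{cond} holds for every $b<1$. For $k=3,4,5,6$ and
$p=\infty$, it holds if $b\le0.95$, $0.84$, $0.70$, $0.55$, respectively.
\end{remark}

\section{Space discretization and error analysis}

In this section $p=2$, so $\lambda=(b-a)/2$, and $\Omega$ is a convex polygon or
polyhedron. Let $X_h\subset H_0^1$ be the space of continuous piecewise linear
functions on a shape regular mesh of maximal diameter $h$. Constants may now
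depend on the shape regularity. Let $P_h$ be the $L^2$ projection onto $X_h$,
$A_h$ the discrete Laplacian and $\Pi_h$ the Ritz projection. Then
$A_h\Pi_h=P_hA$ and \cite[Ch.~1]{Thomee}
\begin{equation}\label{ritz}
\|v-\Pi_hv\|_2+h\|\nabla(v-\Pi_hv)\|_2\le Ch^2\|Av\|_2 .
\end{equation}

The fully discrete scheme is to find $U_h^n\in X_h$ such that
\begin{equation}\label{fully}
\sum_{j=1}^n\big(\omega_{n-j}(\alpha(t_n))(U_h^j-c_ju_0),v_h\big)
+(\nabla U_h^n,\nabla v_h)=0\qquad\forall v_h\in X_h ,
\end{equation}
with all integrals computed exactly.

\begin{remark}
As in \cite{SND}, the datum $u_0$ is multiplied by the weights before it is
tested. It is not replaced by $P_hu_0$, which would destroy the Galerkin
orthogonality used below, because $P_h$ does not commute with $z^{\alpha(x)}$.
\end{remark}

Put $G_{\beta,h}(z)=(P_hz^\beta+A_h)^{-1}P_h$ and
$H_h(z)=G_{\alpha_0,h}(z)z^{\alpha_0}$. The coercivity \eqref{coer} holds on
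$X_h$, so the case $p=2$ of Lemma~\ref{res} holds for these operators. Hence the
proof of Lemma~\ref{stab} applies to
\begin{equation}\label{stabh}
P_h\bar\partial^{\alpha(t_n)}V^n+A_hV^n=P_hF^n,\qquad V^n\in X_h,
\end{equation}
and gives the same bounds.

\begin{lemma}\label{resh}
For $z\in\Sigma_\psi$ with $|z|$ bounded below by a positive constant,
\[
\|(H-H_h)(z)g\|_{2,z}\le Ch^2|z|^b\|g\|_{2,z},\qquad
\|\nabla(H-H_h)(z)g\|_2\le Ch|z|^{b/2}\|g\|_{2,z}.
\]
\end{lemma}

\begin{proof}
Let $w=H(z)g$, $e=w-H_h(z)g$ and $\varsigma=h|z|^{b/2}$. By Lemma~\ref{res},
\[
\|Aw\|_2=\|z^{\alpha_0}(g-w)\|_2\le C|z|^{b/2}\|g\|_{2,z}.
\]
So \eqref{ritz} gives
$\|w-\Pi_hw\|_*\le C(\varsigma+\varsigma^2)\|g\|_{2,z}$. We also have
$\|w\|_*\le C\|g\|_{2,z}$. Using the first bound if $\varsigma\le1$ and the
second otherwise, we get
\begin{equation}\label{best}
\inf_{v_h\in X_h}\|H(z)g-v_h\|_*\le C\varsigma\|g\|_{2,z}.
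\end{equation}
Since $B_z(e,v_h)=0$ for all $v_h\in X_h$, \eqref{coer} and \eqref{best} yield
$\|e\|_*\le C\varsigma\|g\|_{2,z}$. This proves the second claim.

For the first, take $g'=z^{-\alpha_0}|z|^{\alpha_0}\bar e$, so that
$\|g'\|_{2,z}=\|e\|_{2,z}$. For every $v_h\in X_h$,
\[
\|e\|_{2,z}^2=B_z(H(z)g',e)=B_z(H(z)g'-v_h,e).
\]
Applying \eqref{best} to $g'$ gives
$\|e\|_{2,z}\le C\varsigma\|e\|_*\le C\varsigma^2\|g\|_{2,z}$.
\end{proof}

\begin{theorem}\label{full}
Let $1\le k\le6$ and assume \eqref{ass} with $M=k+4$. Let $u_0\in L^2$, and let
$u$ and $U_h^n$ solve \eqref{eq} and \eqref{fully}. Then
\begin{align*}
\|u(t_n)-U_h^n\|_2&\le Ct_n^{-(b-a)/2}
\big(\tau^kt_n^{-k}+h^2t_n^{-b}\big)\|u_0\|_2,\\
\|\nabla(u(t_n)-U_h^n)\|_2&\le
C\big(\tau^kt_n^{-k-b/2}+ht_n^{-b}\big)\|u_0\|_2 .
\end{align*}
\end{theorem}

\begin{proof}
Define $Y_{j,h}$ and $W_{j,h}$ by \eqref{recd} with $H_h$ in place of $H$, and
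define $F_h^n$ as in \eqref{expd} with $W_{j,h}$ in place of $W_j$. As before,
\[
U_h^n=\sum_{j<M}\Lt\big[H_h(z_\tau)Y_{j,h}\big](n)+R_h^n,
\]
where $R_h^n\in X_h$ solves \eqref{stabh} with source $F_h^n$.

By Lemma~\ref{resh}, $h^{-2}(H-H_h)(z_\tau)$ has degree $b$. By induction,
$Y_{j,h}$ and $W_{j,h}$ have degree $\gamma_j$, while $h^{-2}(Y_j-Y_{j,h})$ and
$h^{-2}(W_j-W_{j,h})$ have degree $\gamma_j+b$. Taking the geometric mean of the
two bounds shows that $h^{-1}(Y_j-Y_{j,h})$ has degree $\gamma_j+b/2$. Now put
\[
Z_j=H(z_\tau)Y_j-H_h(z_\tau)Y_{j,h}
=(H-H_h)(z_\tau)Y_j+H_h(z_\tau)(Y_j-Y_{j,h}).
\]
On $\Gamma^\tau$, Lemmas~\ref{res} and~\ref{resh} give
\[
\|Z_j\|_2\le Ch^2|z|^{b+\lambda-1}\|u_0\|_2,\qquad
\|\nabla Z_j\|_2\le Ch|z|^{b-1}\|u_0\|_2 .
\]
Therefore
\begin{equation}\label{singh}
\|\Lt Z_j(n)\|_2\le Ch^2t_n^{-b-\lambda}\|u_0\|_2,\qquad
\|\nabla\Lt Z_j(n)\|_2\le Cht_n^{-b}\|u_0\|_2 .
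\end{equation}
In the same way,
$\|F^n-F_h^n\|_2\le Ch^2t_n^{M-b-3/2}\|u_0\|_2\le Ch^2\|u_0\|_2$.

It remains to compare $R_h^n$ with $r(t_n)$. The sequence
$\xi^n=R_h^n-\Pi_hr(t_n)$ solves \eqref{stabh} with the source
\[
F_h^n-F(t_n)
+\big(\partial_t^{\alpha(t_n)}-\bar\partial^{\alpha(t_n)}\big)r(t_n)
+\bar\partial^{\alpha(t_n)}(r-\Pi_hr)(t_n).
\]
Since $M-3\ge2$, \eqref{exp} and \eqref{ritz} give
$\|r-\Pi_hr\|_{C^2(L^2)}\le Ch^2\|u_0\|_2$. By \eqref{Fdiff} and
Lemma~\ref{cons}, the source is thus bounded in $L^2$ by
$C(\tau^k+h^2)\|u_0\|_2$. By stability, so are $\xi^n$ and $\nabla\xi^n$.
Combining this with \eqref{ritz}, \eqref{sing} and \eqref{singh} completes the
proof.
\end{proof}

For $a=b$, Theorems~\ref{time} and~\ref{full} recover the known constant-order
rates \cite{JLZ16,JLZ17}.

\section{Counterexamples}

We now show that the two features which distinguish our results from the
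constant-order theory are real. In both examples $a<b$ and $\alpha$ is
independent of time. Then $u(t)=\mathcal S(t)u_0$ with
$\mathcal S=\Li(z^{-1}H)$.

\begin{theorem}\label{ex1}
There is a measurable $\alpha:\Omega\to\{a,b\}$ such that
\[
\limsup_{t\to0}\,t^{(b-a)/2}\|\mathcal S(t)\|_2>0 .
\]
In particular, for some $u_0\in L^2$ the solution is unbounded in $L^2$ as
$t\to0$.
\end{theorem}

\begin{proof}
Choose disjoint cubes $Q_n\subset\Omega$ with sides $\varrho_n\le1$ tending to
zero, and let $z_n=\varrho_n^{-2/a}$. We drop the index $n$ when no confusion
can arise. In coordinates centred in $Q$, let
\[
S=\{|x_1|<s/2,\ |x_i|<\varrho/4\text{ for }i\ge2\},\qquad
s=\varepsilon z^{a-b}\varrho,
\]
where $\varepsilon\le1/2$ is a small constant chosen below. Put $\alpha=b$ on
$\bigcup_nS_n$ and $\alpha=a$ elsewhere.

Let $w=H(z)\mathbf 1_S$, so that $z^\alpha w-\Delta w=z^b\mathbf 1_S$. Testing
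with $w$ gives $z^a\|w\|_2^2+\|\nabla w\|_2^2\le z^b\int_Sw$. We have
$\varrho^{-2}=z^a$ and $s\varrho=\varepsilon z^{-b}$. The one-dimensional
Sobolev inequality in $x_1$ therefore yields
\[
\int_Sw^2\le Cs\varrho\big(\varrho^{-2}\|w\|_2^2+\|\nabla w\|_2^2\big)
\le C\varepsilon\int_Sw .
\]
By the Cauchy-Schwarz inequality, $\int_Sw\le C\varepsilon|S|$. We fix
$\varepsilon$ so that $\int_Sw\le|S|/2$.

Next we test with $\chi\in C_c^\infty(Q)$ such that $0\le\chi\le1$, $\chi=1$ on
$S$ and $|\Delta\chi|\le Cz^a$. This gives
\[
z^b|S|\le\tfrac12z^b|S|+Cz^a\varrho^{d/2}\|w\|_2 .
\]
Since $|S|$ is comparable to $z^{a-b}\varrho^d$, it follows that
$\|w\|_2\ge cz^{(b-a)/2}\|\mathbf 1_S\|_2$. Thus
$\|H(z_n)\|_2\ge cz_n^{(b-a)/2}$ for all $n$.

On the other hand, $H(z)=z\int_0^\infty e^{-zt}\mathcal S(t)\,dt$ for large real
$z$, and $\mathcal S(t)$ grows at most exponentially. If
$\|\mathcal S(t)\|_2=o(t^{-(b-a)/2})$ as $t\to0$, we would have
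$\|H(z)\|_2=o(z^{(b-a)/2})$, a contradiction. The last assertion follows from
the uniform boundedness principle.
\end{proof}

The second example uses the fact that the $L^\infty$ spectrum of
$x^2\partial_x^2$ contains a parabola tangent to the imaginary axis. The same
phenomenon is familiar for the Laplacian on hyperbolic space \cite{DST}.

\begin{theorem}\label{ex2}
Let $3\le k\le6$ and $b(\pi-\vartheta_k)>\pi/2$. There is a continuous
$\alpha:\bar\Omega\to[a,b]$ for which the solutions of \eqref{semi} satisfy
\[
\sup_{N}\ \max_{1\le n\le N}\ \sup_{\|u_0\|_\infty\le1}\|U^n\|_\infty=\infty .
\]
Hence the maximum-norm estimate of Theorem~\ref{time} fails for this $\alpha$,
however small $b-a$ is.
\end{theorem}

\begin{proof}
Let $c(\zeta)=\sum_{n\ge1}c_n\zeta^n$. Choose $\zeta_0$ with $|\zeta_0|<1$ and
$c(\zeta_0)\ne0$ such that $\varphi=\arg\delta(\zeta_0)$ satisfies
$b\varphi\in(\pi/2,\pi)$. As $\xi$ runs over $(-\infty,0)$, the argument of
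$-\xi^2-\ii\xi$ runs over $(\pi/2,\pi)$. So there are $\xi<0$ and $c_*>0$ with
\[
-\xi^2-\ii\xi=c_*e^{\ii b\varphi}.
\]

\emph{Construction of $\alpha$.} Take disjoint closed balls $B_J\subset\Omega$,
$J\ge1$, that shrink to a point $x_*\in\Omega$ lying in none of them. For a time
step $\tau_J=T/N_J$, put
\[
z=z_J=\delta(\zeta_0)/\tau_J,\qquad s=\sqrt{c_*}\,|z|^{-b/2},\qquad L=Jse^J,
\qquad Q_J=[s,se^J]\times[0,L]^{d-1}.
\]
We choose $N_J$ so large that $\log|z|\ge J^2$, that $2J/\log|z|\le b-a$, and
that a translate of $Q_J$ lies in $B_J$. In the translated coordinates, set
\[
\alpha(x)=b-\frac{2\log(x_1/s)}{\log|z|}\quad\text{on }Q_J,
\]
and set $\alpha(x_*)=b$. On $Q_J$ we have $a\le\alpha\le b$ and
$b-\alpha\le2/J$. By Tietze's theorem, $\alpha$ extends to a continuous function
from $\bar\Omega$ to $[a,b]$.

\emph{The resolvent is large.} On $Q_J$ we have $|z|^\alpha=c_*x_1^{-2}$, and
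hence
\[
x_1^2z^\alpha=(-\xi^2-\ii\xi)\big(1+O(1/J)\big).
\]
Fix $\chi\in C_c^\infty(0,1)$ with $\max|\chi|=1$, and let
\[
w(x)=x_1^{\ii\xi}\,\chi\Big(\frac{\log(x_1/s)}J\Big)\prod_{i=2}^d\chi(x_i/L).
\]
Then $\|w\|_\infty=1$ and $x_1^2\Delta w=(-\xi^2-\ii\xi)w+O(1/J)$. So
$g=w-z^{-\alpha}\Delta w$ satisfies $\|g\|_\infty\le C/J$ and $H(z)g=w$. This
proves
\begin{equation}\label{large}
\|H(z_J)\|_\infty\ge J/C .
\end{equation}

\emph{Instability.} Continue the scheme to all $n\ge1$. Then
\[
\sum_{n\ge1}U^n\zeta^n=c(\zeta)H\big(\delta(\zeta)/\tau\big)u_0 .
\]
We need a crude bound for the terms with $n>N$. Let
$z\in\Sigma_{\pi-\vartheta_k}$, $|z|\ge1$ and $w=H(z)g$. Since $A^{-1}$
preserves positivity, $|w|\le|z|^bA^{-1}(|g|+|w|)$. We iterate this $m$ times,
where $m>d/4$, so that $A^{-m}$ maps $L^2$ to $L^\infty$. With the case $p=2$ of
Lemma~\ref{res}, we obtain $\|H(z)\|_\infty\le C|z|^{m+1}$. Cauchy's estimate on
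a fixed circle $|\zeta|=\varrho\in(|\zeta_0|,1)$ then gives, for small $\tau$,
\[
\|U^n\|_\infty\le C\tau^{-m-1}\varrho^{-n}\|u_0\|_\infty .
\]
If the supremum in the theorem were finite, we would conclude that
\[
|c(\zeta_0)|\,\big\|H(\delta(\zeta_0)/\tau)\big\|_\infty
\le C+C\tau^{-m-1}(|\zeta_0|/\varrho)^{T/\tau}\le C .
\]
This contradicts \eqref{large}. The exact solution is bounded by
Theorem~\ref{reg}, so the error estimate fails as well.
\end{proof}

\section{Conclusion}

Subdiffusion with an order that is measurable in space and smooth in time is
well posed for non-smooth data, and the corrected BDF finite element schemes
keep their full rates of convergence. The analysis treats the symbol as a
sectorial multiplication operator and measures the resolvent in a norm adapted
to it. The spatial variation of the order has two unavoidable effects: the loss
$t^{-(b-a)/2}$ in $L^2$, and an angle condition for the formulas with $k\ge3$ in
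$L^\infty$. We have not tried to minimize the smoothness of $\alpha$ in time.
The endpoint $b(\pi-\vartheta_k)=\pi/2$, general source terms, numerical
integration of the weights and finite element estimates in the maximum norm are
not treated here.

\appendix
\section{Derivation of \eqref{levi}}

Since $L^\infty\subset L^2$, it is enough to work in $L^2$. Fix $t<T$. Both
sides of \eqref{levi} depend only on $\phi|_{[0,t]}$, so we may assume that
$\phi$ vanishes near $T$ and extend it by zero. Then $v=\mathcal Q\phi$ is
defined on $(0,\infty)$. On the line $\Rea z=2$ its Laplace transform is
\[
\tilde v(z)=\int_0^Te^{-zs}G_{\alpha(s)}(z)\phi(s)\,ds,
\quad\text{and}\quad
A\tilde v(z)=\tilde\phi(z)
-\int_0^Te^{-zs}z^{\alpha(s)}G_{\alpha(s)}(z)\phi(s)\,ds .
\]
Two integrations by parts and Lemma~\ref{res} show that
$z^{\alpha(t)}\tilde v$ and $A\tilde v$ are $O(|z|^{b-a+\epsilon-2})$, which is
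integrable on the line. Hence $v(t)\in D(A)$, and
\begin{align*}
\mathcal Pv(t)-\phi(t)
&=\frac1{2\pi\ii}\int_{\Rea z=2}e^{zt}
\big((z^{\alpha(t)}+A)\tilde v-\tilde\phi\big)\,dz\\
&=\lim_{\nu\downarrow0}\frac1{2\pi\ii}\int_{\Rea z=2}\int_0^T
\frac{e^{z(t-s)}}{(1+\nu z)^2}
\big(z^{\alpha(t)}-z^{\alpha(s)}\big)G_{\alpha(s)}(z)\phi(s)\,ds\,dz .
\end{align*}
For $\nu>0$ the double integral converges absolutely, so we may integrate in $z$
first. For $s>t$ the $z$-integral vanishes, as we see by moving the line to the
right. For $s<t$ we deform the line to $\Gamma_{\theta,\kappa}$, on which
$|1+\nu z|\ge\sin\theta$. The resulting kernel is bounded by
$C(t-s)^{a-b-\epsilon}$, uniformly in $\nu$, and tends to $K(t-s;s)$ as
$\nu\to0$. Dominated convergence gives \eqref{levi} for $t<T$. The case $t=T$
follows by continuity and the closedness of $A$.

\end{document}
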